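# Exact 3-Scale Propagation Via "Twisted Towers" of Quartet Rings Within a Dyonic History Lattice

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

Chew has represented a massless particle by a "tower" of lightlike quartet rings displaying Planck, GUT and particle scales. His description is approximate and is confined to mature regions of a Milne universe. We show that the width of such a tower drifts as the square root of age, and that the tower cannot be continued indefinitely. Allowing each ring to turn about the tower axis, we obtain in closed form towers whose three scales are exactly constant from the first Planck step to infinite age. They exist precisely when the magnetically negative diagonal is at least as long as the positive one. With unequal diagonals the propagation speed tends to that of light. With equal diagonals, matter velocity coincides exactly with mean charge velocity, and the limiting twist is the least that any everlasting tower of that shape can have.

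## I. Introduction

In Chew's historical cosmology$^{(1)}$ a freely propagating particle is a pattern of "pre-events" inside Milne's big-bang lightcone.$^{(2)}$ Four history chains advance by lightlike steps of age increment $\delta$ (Planck scale). They are tied together by lightlike rings of width $d$ (GUT scale) and of age extent $\delta'$ (particle scale). Reference (1) holds ring orientation and shape fixed. It observes that at ages $\tau\gg\delta'^2/\delta$ the width changes by a fraction of order $\delta/\tau$ per step, and it treats $d$ as constant over times short on Hubble scale. It states without proof that pre-events belonging to different chains and different rings are never lightlike separated.

We know of no later solution of these tower constraints. Chew's subsequent cosmology$^{(3)}$ retains Milne spacetime and the step $\delta$, but describes particles by wave functions.

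The present paper keeps every lightlike constraint and every age constraint of Reference (1), and releases ring orientation. Section III gives the main result:

*Let $\delta\le d\le\delta'/2$. A tower that propagates along a fixed axis forever, with constant diagonals $d_-$ and $d_+$, exists if and only if $d_-\ge d_+$. It may begin at any age $\tau_0\ge 4d^2/\delta'$, and it is given in closed form.*

Reference (1) contemplates $d\sim10^2\delta$ and $\delta'\sim10^{18}\delta$. For these values the restriction $\tau\gg10^{36}\delta$ is replaced by one already satisfied at $\tau=\delta$.

Section IV shows that twist cannot be dispensed with, and finds the sharp minimum for equal diagonals. Section V relates matter velocity to charge velocity, proves the absence of unwanted lightlike pairs outside an exceptional set of initial ages, and evaluates impulses. All results are classical.

## II. Rings, Twist and Lag

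The metric has signature $(+,-,-,-)$, and the age of a pre-event $x$ is $(x\cdot x)^{1/2}$. We take $\delta'=N\delta$ with $N\ge2$ an integer. A ring comprises four distinct pre-events, each lightlike to its two cyclic neighbors. The magnetically negative pair $x_1,x_3$ has age $\tau$, and the positive pair $x_2,x_4$ has age $\sigma=\tau+\delta'$.

These conditions make the two diagonals orthogonal to each other and to the position vectors $P_-$ and $P_+$ of their midpoints.$^{(1)}$ Write a 4-vector as $(P,r)$, with $P=(x^0,x^3)$ longitudinal and $r$ a complex transverse coordinate. Then

$$x_{1,3}=(P_-,\ \mp a e^{i\psi}),\qquad x_{2,4}=(P_+,\ \pm i b e^{i\psi}). \tag{1}$$

Here $a=d_-/2$ and $b=d_+/2$, and the width is $d=(a^2+b^2)^{1/2}$. The age constraints say that

$$P_-=R(\cosh\chi_-,\sinh\chi_-),\qquad P_+=S(\cosh\chi_+,\sinh\chi_+),$$
$$R^2=\tau^2+a^2,\qquad S^2=\sigma^2+b^2. \tag{2}$$

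By a *tower* we mean a sequence of rings (1) sharing one transverse plane, in which each pre-event is joined to its successor by a lightlike step that raises age by $\delta$. A caret marks the next ring, so that $\hat\tau=\tau+\delta$. The *twist* of a step is $\theta=\hat\psi-\psi$, taken in $(-\pi,\pi]$. Reference (1) has $\theta=0$. Put

$$y=2-2\cos\theta,\quad \phi=\chi_+-\chi_-,\quad \alpha=\hat\chi_--\chi_-,\quad \beta=\hat\chi_+-\chi_+ .$$

The ring edges are lightlike exactly when

$$\cosh\phi=\frac{\tau^2+\sigma^2}{2RS}. \tag{3}$$

The four steps are lightlike exactly when

$$4R\hat R\sinh^2\frac\alpha2=(\hat R-R)^2-m_-^2,\qquad 4S\hat S\sinh^2\frac\beta2=(\hat S-S)^2-m_+^2, \tag{4}$$

where the transverse step lengths $m_\pm$ are given by

$$m_-^2=(\hat a-a)^2+a\hat a\,y,\qquad m_+^2=(\hat b-b)^2+b\hat b\,y. \tag{5}$$

The only remaining requirement is that the rapidities be consistent:

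$$\alpha-\beta=\gamma,\qquad \gamma\equiv\phi-\hat\phi. \tag{6}$$

We call a tower

- *propagating* if $\alpha,\beta\ge0$ at every step;
- *aligned* if $\phi>0$ on every ring;
- *eternal* if it has no last ring;
- *rigid* if $a$ and $b$ are constant;
- *square* if $a=b$, and *oblong* if $a>b$, on every ring.

Alignment means that $U=P_+-P_-$ points along the propagation direction in the frame of the ring center $X=\frac12(P_++P_-)$. Reference (1) supposes both propagation and alignment.

One further variable will be needed. For a lightlike pair $x,x'$ define the *lag* $\Lambda=\ln(w'/w)$, where $w=x^0-x^3$. Let $\rho,\rho'$ be the magnitudes of the two longitudinal parts. The lag is then $\ln(\rho'/\rho)$ minus the rapidity difference. Since $x^0+x^3=\rho^2/w$, lightlike separation reads

$$|r'-r|^2=f(\Lambda)\equiv\rho'^2(1-e^{-\Lambda})-\rho^2(e^{\Lambda}-1). \tag{7}$$

The function $f$ is concave, with $f(0)=0$ and $f'(0)=\rho'^2-\rho^2$. Its maximum, $(\rho'-\rho)^2$, lies at $\Lambda=\ln(\rho'/\rho)$.

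Henceforth $\Lambda=\ln(S/R)-\phi$ is the lag across a ring. The lags of the steps are $\Lambda_-=\ln(\hat R/R)-\alpha$ and $\Lambda_+=\ln(\hat S/S)-\beta$. Formula (6) becomes

$$\hat\Lambda-\Lambda=\Lambda_+-\Lambda_-, \tag{8}$$

while (7), applied to a ring edge, rearranges to

$$a^2e^{\Lambda}+b^2e^{-\Lambda}=(1-e^{-\Lambda})(\sigma^2-\tau^2e^{\Lambda}). \tag{9}$$

The right side of (9) must be positive, and it never exceeds $(\sigma-\tau)^2$. Hence $0<\Lambda<2\ln(\sigma/\tau)$ and $d^2e^{-\Lambda}\le\delta'^2$. With $\lambda\equiv\tau\Lambda$, every ring therefore obeys

$$0<\lambda<2\delta',\qquad d<\delta'\sigma/\tau. \tag{10}$$

Expansion of (9) at large age gives

$$d^2=\lambda\left[2\delta'-\lambda+O(\delta'^2/\tau)\right]. \tag{11}$$

For the steps, put $t_-=\tau+\delta/2$, $t_+=\sigma+\delta/2$, $\mu_\pm=t_\pm\Lambda_\pm$ and $g(\mu)=\mu(2\delta-\mu)$. At large age, (10) ensures $\rho'>\rho$. A propagating step then lies on the rising part of $f$, so $0\le\mu_\pm\le\delta+O(1/\tau)$. Writing $f(\Lambda)=(\rho'^2-\rho^2)\sinh\Lambda-(\rho'^2+\rho^2)(\cosh\Lambda-1)$, we obtain

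$$m_-^2=g(\mu_-)+\mu_-\frac{\hat a^2-a^2}{\tau}+O(\mu_-/\tau^2). \tag{12}$$

The same formula holds for $m_+$, with $\mu_+$ and $b$. Because of (10), the errors in (11) and (12) are uniform in the widths.

## III. Eternal Towers of Constant Width

Fix $a$ and $b$, and suppose that

$$a\ge b>0,\qquad \delta\le d\le\delta'/2,\qquad \tau\ge\tau_*\equiv4d^2/\delta'. \tag{13}$$

Then $1<S/R<\sigma/\tau$. We first show that aligned rings exist at all these ages, and that both $\phi$ and $\Lambda$ decrease with age.

The logarithmic derivative of the right side of (3) is

$$\frac{2(\tau+\sigma)}{\tau^2+\sigma^2}-\frac{\tau}{R^2}-\frac{\sigma}{S^2}. \tag{14}$$

For $\tau\le\delta'$, multiply by $\sigma$. The first term is then at most $1+\sqrt2$. From $a^2\le\tau\delta'/4$ we get $\sigma\tau/R^2\ge(\tau+\delta')/(\tau+\delta'/4)\ge8/5$. From $b^2\le\delta'^2/8$ we get $\sigma^2/S^2\ge8/9$. Since $8/5+8/9>1+\sqrt2$, expression (14) is negative.

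For $\tau\ge\delta'$, expression (14) equals

$$\frac{a^2}{\tau R^2}+\frac{b^2}{\sigma S^2}-\frac{(\tau+\sigma)\delta'^2}{\tau\sigma(\tau^2+\sigma^2)}<\frac{d^2}{\tau^3}-\frac{\delta'^2}{\tau\sigma^2}\le0,$$

the last step using $\sigma\le2\tau$. The right side of (3) thus decreases strictly to its limit 1. It defines a positive decreasing function $\phi(\tau)$, and so $\gamma>0$.

For this ring $0<\Lambda<\ln(S/R)$. In the equation $f(\Lambda)=d^2$ we therefore have

$$\frac{\partial f}{\partial\Lambda}>0,\qquad \frac{\partial f}{\partial\tau}=2(1-e^{-\Lambda})(\sigma-\tau e^{\Lambda})>0 .$$

It follows that $\hat\Lambda<\Lambda$.

Now let (4), with $m_-^2=a^2y$ and $m_+^2=b^2y$, define nonnegative functions $\alpha(y)$ and $\beta(y)$. The former is real exactly for $y\le y_1\equiv(\hat R-R)^2/a^2$, and $y_1<\delta^2/a^2\le2$. The latter is positive on $0\le y\le y_1$, because $b\le a$ and because $dS/d\tau=\sigma/S>\tau/R=dR/d\tau$ implies $\hat S-S>\hat R-R$. The equation to be solved is

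$$G(y)\equiv\alpha(y)-\beta(y)-\gamma=0. \tag{15}$$

At the ends of the interval, $G(0)=\Lambda-\hat\Lambda>0$ and $G(y_1)=-\beta(y_1)-\gamma<0$. In between,

$$G'(y)=-\frac{a^2}{2R\hat R\sinh\alpha}+\frac{b^2}{2S\hat S\sinh\beta}<0. \tag{16}$$

The sign follows from

$$(2R\hat R\sinh\alpha)^2=[(\hat R-R)^2-a^2y]\,[(\hat R+R)^2-a^2y],$$

in which each factor is smaller than its counterpart formed from $S$, $\hat S$ and $b$.

Equation (15) therefore has exactly one root. The root is simple and interior, hence analytic in $\tau$ on a neighborhood of $[\tau_*,\infty)$, and it gives $0<|\theta|<\pi/2$. The new ring again satisfies (13), so the construction repeats without end.

*Under conditions (13), an aligned first ring together with a choice of sign for each twist determines exactly one rigid, propagating, aligned, eternal tower.*

The root is elementary. Define

$$p_-=\frac{a^2}{2R\hat R},\quad p_+=\frac{b^2}{2S\hat S},\quad A_-=\frac{R^2+\hat R^2}{2R\hat R},\quad A_+=\frac{S^2+\hat S^2}{2S\hat S},$$

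and $E=p_-A_+-p_+A_-$. Formula (4) says that $\cosh\alpha=A_--p_-y$ and $\cosh\beta=A_+-p_+y$, so $E=p_-\cosh\beta-p_+\cosh\alpha$. By (16), the quantity $F=p_-\sinh\beta-p_+\sinh\alpha$ is positive. At the root $\alpha=\beta+\gamma$, whence $p_-/p_+>\sinh\alpha/\sinh\beta>e^\gamma$ and

$$E\pm F=(p_--p_+e^{\pm\gamma})\,e^{\pm\beta}.$$

The product of these two equations determines $F$. The result is

$$e^{\beta}=\frac{E+\left(E^2-p_-^2-p_+^2+2p_-p_+\cosh\gamma\right)^{1/2}}{p_--p_+e^{\gamma}},\qquad \cos\theta=1-\frac{A_+-\cosh\beta}{2p_+}. \tag{17}$$

Together with (1)–(3) and (6), this locates every pre-event.

We turn to large age, writing $L=(\delta'^2-d^2)^{1/2}$. For $a^2y<\delta^2$, the functions $\phi,\Lambda,\alpha,\beta$ are analytic in $1/\tau$ and $y$ near $1/\tau=0$, with

$$\tau\phi\to L,\quad \tau\Lambda\to\delta'-L,\quad \tau\alpha\to(\delta^2-a^2y)^{1/2},\quad \tau\beta\to(\delta^2-b^2y)^{1/2}. \tag{18}$$

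For an oblong tower, consider the analytic function $\tau G$. At $1/\tau=0$ it equals $-(a^2-b^2)y/2\delta+O(y^2)$. At $y=0$ it equals $\delta(\delta'-L)/\tau+O(\tau^{-2})$. The implicit function theorem gives

$$y=\frac{2\delta^2(\delta'-L)}{(a^2-b^2)\,\tau}+O(\tau^{-2}). \tag{19}$$

For a square tower, $\beta(\tau,y)=\alpha(\tau+\delta',y)$, so that $\tau^2G\to\delta'(\delta^2-a^2y)^{1/2}-\delta L$. This limit changes sign at $y=2/N^2$. Because $G$ is monotone,

$$|\theta|\to\theta_*,\qquad \cos\theta_*=1-\frac1{N^2}. \tag{20}$$

The limiting twist does not depend on width.

Let $W_\pm=\hat P_\pm-P_\pm$. In the frame where $\chi_-=0$, Formulas (18)–(20) give

$$U\to(\delta',L),\qquad W_\pm\to\begin{cases}(\delta,\delta)&\text{(oblong)},\\ (\delta',L)/N&\text{(square)}.\end{cases} \tag{21}$$

The same limits hold in that frame for any fixed number of neighboring rings. In the oblong case the errors are $O(1/\tau)$. An oblong tower thus approaches light speed, as a massless particle should. A square tower approaches the Lorentz factor $\delta'/d$.

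It remains to exclude $a<b$. For a rigid propagating tower, (12) gives $m_\pm^2=g(\mu_\pm)[1+O(1/\tau)]$. Suppose $\Lambda_+<\Lambda_-$ at some step. Then $\mu_->0$ and $\mu_+\le\mu_-[1+O(1/\tau)]$. Since $g$ increases on $[0,\delta]$ and $\mu_\pm\le\delta+O(1/\tau)$,

$$b^2/a^2=m_+^2/m_-^2\le1+O(1/\tau).$$

When $a<b$ this is impossible at large age. By (8), the positive lag $\Lambda$ is then eventually nondecreasing, whereas (10) requires it to tend to zero. *No rigid propagating tower with $d_-<d_+$ is eternal, whether aligned or not.* The main result is proved.

## IV. Necessity of Twist

Consider first the towers of Reference (1). They propagate with zero twist and fixed shape, and for some constant $K$ they satisfy

$$|\hat d-d|\le K d\,\delta/\tau,\qquad \tau\ge\tau_0\ge4\delta'^2/\delta. \tag{22}$$

The shape may be arbitrary. Here $\tau\ge8\delta'\ge16\delta$, so (10) gives $d^2,\hat d^{\,2}<\tau\delta/3$. Every step then has $\rho'^2-\rho^2\ge5\tau\delta/3$ and $\rho'/\rho<1.1$. Concavity of $f$ between zero and its maximum yields

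$$0\le\Lambda_\pm\le m_\pm^2\frac{\ln(\rho'/\rho)}{(\rho'-\rho)^2}\le m_\pm^2\frac{1+\rho'/\rho}{\rho'^2-\rho^2}\le\frac{4m_\pm^2}{3\tau\delta}.$$

For the ring, concavity yields $d^2\le(S^2-R^2)\Lambda\le3\tau\delta'\Lambda$. Without twist, and at fixed shape, $m_\pm\le|\hat d-d|$. Formulas (8) and (22) now give

$$|\hat\Lambda-\Lambda|\le4K^2\delta\delta'\Lambda/\tau^2 .$$

The sum of $\delta/\tau^2$ over all rings is at most $1/(\tau_0-\delta)$. If $\epsilon\equiv5K^2\delta'/\tau_0$ is less than 1, multiplication over steps gives, throughout the tower,

$$(1-\epsilon)\Lambda_0\le\Lambda\le e^{\epsilon}\Lambda_0. \tag{23}$$

*Without twist, lag is conserved to relative accuracy $\epsilon$.*

By (11), $d^2\approx2\delta'\Lambda_0\tau$ as long as $\lambda\ll\delta'$, so width grows as $\tau^{1/2}$. A free flight over a factor 1100 in age, for example, widens the tower about 33-fold. By (10), moreover, no tower obeying (22) can reach the age

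$$\frac{6}{1-\epsilon}\left(\frac{\delta'}{d_0}\right)^2\tau_0. \tag{24}$$

Neither effect disturbs the short flights for which Reference (1) was intended. Both prevent its towers from carrying a fixed GUT scale through cosmological history.

For square towers a sharp statement holds, with no assumption on how the width varies. *Every eternal propagating square tower has*

$$\limsup_{\tau\to\infty}|\theta|\ge\theta_*. \tag{25}$$

By (20), the rigid square towers attain equality.

Suppose (25) fails. Then eventually $y\le2\kappa/N^2$ for some $\kappa$ with $0<\kappa<1$. The two transverse step lengths share a value $m$, and

$$m^2\le|\hat a^2-a^2|+\kappa\, d\hat d/N^2. \tag{26}$$

Formula (8) may be written

$$\hat\lambda-\lambda=\frac{\delta\lambda}{\tau}+(\tau+\delta)\left(\frac{\mu_+}{t_+}-\frac{\mu_-}{t_-}\right). \tag{27}$$

By (12), $g(\mu_+)-g(\mu_-)\to0$, and hence $\mu_+-\mu_-\to0$. Then (27) gives $\hat\lambda-\lambda\to0$, and (11) gives $\hat d^{\,2}-d^2\to0$. From (26) and (10), $\limsup m^2\le\kappa\delta^2$. The quantity $\mu\equiv\max(\mu_+,\mu_-)$ therefore eventually stays below $\delta$ by a fixed margin.

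Subtracting the two versions of (12), we find

$$(\mu_+-\mu_-)\left[2\delta-\mu_+-\mu_-+O(1/\tau)\right]=O(\mu/\tau^2).$$

The bracket is bounded away from zero, so (27) sharpens to

$$\hat\lambda-\lambda=\frac{\delta\lambda-\delta'\mu}{\tau}+O(\mu/\tau^2). \tag{28}$$

Formulas (12), (26) and (11) show that $\mu=O(m^2)=O(\lambda+\hat\lambda)$. Hence $\hat\lambda-\lambda=O(\lambda/\tau)$, and by (11) also $\hat d^{\,2}-d^2=O(\lambda/\tau)$. Formula (11) further says that $d^2/N^2=g(\lambda/N)+O(\lambda/\tau)$. Returning to (12) and (26), we obtain

$$g(\mu)\le\kappa\, g(\lambda/N)+O(\lambda/\tau)\le g(\kappa\lambda/N)+O(\lambda/\tau).$$

The slope of $g$ on $[0,\mu]$ is bounded below by a positive constant, so $\mu\le\kappa\lambda/N+O(\lambda/\tau)$. Insertion into (28) gives

$$\hat\lambda\ge\lambda\left[1+(1-\kappa)\frac{\delta}{\tau}-O(\tau^{-2})\right].$$

The sum of $\delta/\tau$ over rings diverges, so $\lambda\to\infty$. This contradicts (10) and proves (25).

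## V. Velocities and Pre-Event Impulses Within a Twisted Tower

Reference (1) postulates the charge 4-velocity $u=U/d$. It needs huge $\delta'/d$ in order that $u$ approximate the velocity of the tower center. For the rigid square towers of Section III the relation is exact, at every age:

$$\hat X-X=\frac{\delta}{\delta'}\,\frac{U+\hat U}{2}. \tag{29}$$

The reason is that the quadrilateral $P_-\hat P_-\hat P_+P_+$ has equal opposite sides but is not a parallelogram. Its Euclidean counterpart is the isosceles trapezoid of the discrete "bicycle" transformation.$^{(4,5,6)}$

To prove (29), put

$$V=\hat X-X,\quad \bar X=\tfrac12(X+\hat X),\quad \bar U=\tfrac12(U+\hat U),\quad D=\hat U-U=W_+-W_- .$$

In any tower $W_\pm^2=m_\pm^2$ and $U^2=d^2$, so

$$2V\cdot D=m_+^2-m_-^2,\qquad 2\bar U\cdot D=\hat d^{\,2}-d^2. \tag{30}$$

Both products vanish for a rigid square tower. Use $X^2=\frac12(R^2+S^2)-\frac14d^2$ and $X\cdot U=\frac12(S^2-R^2)$, and set $t=\frac12(\tau+\sigma+\delta)$. Then

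$$\bar X\cdot V=t\delta,\qquad \bar X\cdot\bar U=t\delta',\qquad \bar X^2=t^2+\tfrac14(\delta'^2+\delta^2+d^2-V^2). \tag{31}$$

If $D\ne0$, the plane vectors $V$ and $\bar U$ are parallel, and (31) fixes their ratio as in (29).

Suppose instead that $D=0$. Then $V^2=a^2y<\delta^2$, so $\bar X^2>t^2$. Also $V\cdot U=\hat X\cdot\hat U-X\cdot U=\delta\delta'$. With $\omega(A,B)=A^0B^3-A^3B^0$, we have the identity

$$\bar X^2\,(V\cdot U)=(\bar X\cdot V)(\bar X\cdot U)-\omega(\bar X,V)\,\omega(\bar X,U).$$

When $D=0$,

$$2\omega(\bar X,V)=R\hat R\sinh\alpha+S\hat S\sinh\beta,\qquad 2\omega(\bar X,U)=RS\sinh\phi+\hat R\hat S\sinh\hat\phi .$$

Both are nonnegative, so $\bar X^2\le t^2$. This contradiction completes the proof of (29).

Formula (30) also supplies a converse. In any square tower, parallelism of $V$ and $\bar U$ forces $\hat d=d$.

Before computing impulses, one must know which pre-events "communicate", that is, are lightlike separated. Take a tower of Section III whose twists all have the same sign.

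*Apart from countably many initial ages for an oblong tower, and finitely many for a square tower, each pre-event communicates only with its ring neighbors and its chain neighbors.*

On a single chain, successive steps have non-parallel transverse parts. The sum of two or more steps is therefore timelike.

For two different chains, let $I_k(\tau)$ be the squared interval from a pre-event in the ring of age $\tau$ to one lying $k\ge1$ rings later. This function is analytic on a neighborhood of $[\tau_*,\infty)$. It has only finitely many zeros on that half-line if its limit at infinity is nonzero.

For an oblong tower, (21) gives the limit $-4a^2$ or $-4b^2$ for opposing chains, and $\pm2k\delta(\delta'-L)$ for adjacent chains. None of these vanishes. A union over $k$ proves the oblong statement.

For a square tower the limits for opposing and adjacent chains are, with independent signs,

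$$d^2\left[\frac{k^2}{N^2}-1-\cos k\theta_*\right],\qquad d^2\left[\frac{k(k\pm2N)}{N^2}\pm\sin k\theta_*\right]. \tag{32}$$

At $k=1$ the first vanishes only if $N=1$. The second vanishes only if $(2N\pm1)^2=2N^2-1$, which again requires $N=1$.

For $k\ge2$ we adapt the familiar argument on rational values of the cosine.$^{(7)}$ Choose a prime dividing $N$, and call its exponent in a rational number the *order* of that number. The order $\nu$ of $2/N^2$ is negative, and $2\cos\theta_*=2-2/N^2$ has the same order. Now $2\cos k\theta_*$ is a monic integer polynomial of degree $k$ in $2\cos\theta_*$, so it has order $k\nu$. Consequently $4\sin^2k\theta_*$ has order $2k\nu$. On the other hand, $2k^2/N^2-2$ and $4k^2(k\pm2N)^2/N^4$ are either zero or of order at least $\nu$ and $2\nu$ respectively. Neither expression (32) can vanish.

It remains to show that only finitely many $k$ matter for a square tower. The length $m(\tau)$ is continuous and positive with a positive limit, so $m\ge m_0>0$. By (21), the vector from $P_+$ to the $P_-$ lying $N+1$ rings later tends to $(\delta',L)/N$. It is thus future timelike beyond some age $\tau_1$. After $k_0=\lceil\tau_1/\delta\rceil+N+1$ steps from any ring, both midpoints therefore lie in the future of both initial midpoints. By the reversed triangle inequality, the longitudinal separation after $k\ge k_0$ steps is at least $(k-k_0)m_0$. The transverse separation never exceeds $2a$. Hence $I_k>0$ for $k>k_0+2a/m_0$, at every age, and the square statement follows.

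We come finally to impulses. According to Formula (22) of Reference (1), the two ring neighbors of a pre-event deliver an inward magnetic impulse of magnitude

$$q_\pm=\tilde e^2\delta\, d_\pm/d^3, \tag{33}$$

where $\tilde e$ is the elementary magnetic charge. This involves only one ring, so it is unaffected by twist. The contribution of chain neighbors, which Reference (1) neglects in mature regions, must be re-examined.

Chew's general impulse rule appears in a preprint$^{(8)}$ that we have not seen. For the rest of this section we *assume* the Liénard–Wiechert velocity field,$^{(9)}$ with advanced and retarded sources on equal footing:

$$q=\pm\,\tilde e^2\delta\,\frac{z\,(u\cdot u')-u'\,(z\cdot u)}{|z\cdot u'|^3},\qquad z=x-x'. \tag{34}$$

Here $x'$ and $u'$ belong to the source, and the upper sign holds for like charges. At transverse position $r$, the two ring neighbors contribute $-2\tilde e^2\delta\,r/d^3$, in exact agreement with (33).

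For a chain neighbor, the longitudinal part of (34) is $\tilde e^2\delta\,\omega(u',z)/|z\cdot u'|^3$ times the forward longitudinal unit vector orthogonal to $u$. By (21), the two neighbors give opposite limits. Their transverse parts sum, at leading order, to

$$\tilde e^2\delta\,\frac{r\,(2-e^{i\theta}-e^{-i\theta})}{(W\cdot u)^3}=\tilde e^2\delta\,\frac{y\,r}{(W\cdot u)^3}. \tag{35}$$

Here $W\cdot u$ is the common limit of $W_\pm\cdot u$. It equals $\delta(\delta'-L)/d$ for an oblong tower and $d/N$ for a square tower.

For an oblong tower the whole chain contribution is thus $O(1/\tau)$. By (19), the ratio of (35) to (33) is asymptotically

$$\frac{d^2}{a^2-b^2}\,\frac{(\delta'+L)^2}{\tau\delta}. \tag{36}$$

Up to a shape factor, smallness of (36) is the maturity condition of Reference (1). For a square tower, by contrast, the total magnetic impulse tends to $2(N-1)\tilde e^2\delta\,r/d^3$, which points outward.

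*Given (34), and outside the exceptional initial ages, the oblong towers are magnetically confined at late age, with impulse tending to (33). The square towers are not.*

## VI. Conclusion

The 3-scale tower has been made exact and eternal. An untwisted tower nearly conserves its lag, and Milne expansion then widens it. A twisted tower with $d_-\ge d_+$ sheds lag at just the rate that keeps its width constant.

Oblong towers retain the features that Reference (1) sought: a single width, a limiting speed equal to that of light, no communication beyond neighbors and, given (34), inward magnetic impulse. The square shape, which Reference (1) proposed for the ground state, turns out to be the boundary of the family.

Formula (33) implies, for any shape,

$$q_+d_++q_-d_-=4\tilde e^2\delta/d. \tag{37}$$

Chew's estimate $d\sim\tilde e^2\delta/\hbar$ amounts to setting this action near $\hbar$, so it does not require equal diagonals. A fixed value of (37) can be maintained on every ring of a rigid tower, whereas along an untwisted tower it falls as $\tau^{-1/2}$. We have not derived the quantum condition itself, which still awaits a rule for superposing histories. Nor have we treated towers whose transverse plane tilts, or interactions between towers.

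## References

1. G. F. Chew, *Elementary-Particle Propagation Via 3-Scale "Towers of Quartet Rings" Within a Dyonic History Lattice*, LBNL-42649, arXiv:hep-th/9901157 (1999).
2. E. A. Milne, *Relativity, Gravitation and World Structure*, Clarendon Press, Oxford (1935).
3. G. F. Chew, *Gravity Sources in a Quantum Milne Universe*, arXiv:1109.4295 (2011).
4. T. Hoffmann, *Discrete Hashimoto surfaces and a doubly discrete smokering flow*, arXiv:math/0007150 (2000).
5. U. Pinkall, B. Springborn and S. Weissmann, *A new doubly discrete analogue of smoke ring flow and the real time simulation of fluid flow*, arXiv:0708.0979 (2007).
6. S. Tabachnikov and E. Tsukerman, *On the discrete bicycle transformation*, arXiv:1211.2345 (2012).
7. I. Niven, *Irrational Numbers*, Carus Mathematical Monographs 11, Mathematical Association of America (1956).
8. G. F. Chew, *Pre-Event Magneto Electrodynamics*, LBNL-42647, as cited in Reference (1).
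9. J. D. Jackson, *Classical Electrodynamics*, 3rd ed., Wiley, New York (1999), Chapter 14.
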